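# Orthodontia and the pattern positivity conjectures of Gao and Dennin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the principal specialization of every Schubert polynomial, and of every β-Grothendieck polynomial, is a nonnegative combination of pattern counts with universal coefficients. This settles conjectures of Gao, Mészáros–Tanjaya, Dennin, and Bai–Gu–Guo–Liu. We deduce it from a stronger theorem in which rows and columns of a diagram are deleted independently, and which also applies to key and Lascoux polynomials. The proof uses the orthodontia formula and the reversal of Demazure–Lascoux operators, as in the work of Setiabrata and St. Dizier, to turn each coefficient into the number of solutions of a sparse system of equations.

## 1. Introduction

Write $\mathbb N=\mathbb Z_{\ge0}$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\partial_if=(f-s_if)/(x_i-x_{i+1})$. The β-Grothendieck polynomials of permutations $w\in S_n$ are defined by
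$$\mathfrak G^{(\beta)}_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad \mathfrak G^{(\beta)}_w=\partial_i\big((1+\beta x_{i+1})\mathfrak G^{(\beta)}_{ws_i}\big)\quad\text{if }w(i)<w(i+1).$$
At $\beta=0$ this is the Schubert polynomial $\mathfrak S_w$, and at $\beta=-1$ it is the Grothendieck polynomial. Put $\Upsilon_w(\beta)=\mathfrak G_w^{(\beta)}(1,\dots,1)$, with value $1$ for the empty permutation.

For $I\subseteq[n]$, let $w|_I\in S_{|I|}$ be the pattern of $w$ in the positions $I$. Let $p_u(w)$ be the number of $I$ with $w|_I=u$. By Möbius inversion, there are unique polynomials $c_u(\beta)$ such that $\Upsilon_w(\beta)=\sum_u c_u(\beta)\,p_u(w)$ for all $w$, namely
$$c_w(\beta)=\sum_{I\subseteq[n]}(-1)^{n-|I|}\,\Upsilon_{w|_I}(\beta).$$

Gao [Ga] conjectured that $c_w(0)\ge0$ for all $w$; Gaetz made the same observation independently. Dennin [De] conjectured that $c_w(\beta)\in\mathbb N[\beta]$. Mészáros and Tanjaya [MT] (for $\beta=0$) and Bai, Gu, Guo and Liu [BGGL] (in general) conjectured that positivity persists when the sum is restricted to the sets $I$ containing a fixed set.

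### Previous results

Weigandt [We] proved $\Upsilon_w(0)\ge1+p_{132}(w)$, settling a conjecture of Stanley. Gao [Ga] added the term $p_{1432}(w)$, and Guo and Lin [GL] added finitely many further patterns. To our knowledge, the conjectures themselves were known only in the following cases.

- Mészáros and Tanjaya [MT] proved their conjecture for $w$ avoiding both $1423$ and $1432$.
- Dennin [De] proved $c_w(0)\ge0$ for $w$ avoiding $1243$, and $c_w(\beta)\in\mathbb N[\beta]$ for $w$ avoiding both $1243$ and $2143$. The same paper reports a computer check for $n\le9$.
- Bai, Gu, Guo and Liu [BGGL] proved all four conjectures for $w$ avoiding $1423$, and $c_w(\beta)\in\mathbb N[\beta]$ for $w$ avoiding $1342$.

### New results

We prove all four conjectures for all permutations.

**Theorem A.** For every $w\in S_n$ and every $K\subseteq[n]$,
$$\sum_{K\subseteq I\subseteq[n]}(-1)^{n-|I|}\,\Upsilon_{w|_I}(\beta)\in\mathbb N[\beta].$$
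In particular, $c_w(\beta)\in\mathbb N[\beta]$.

Thus $\Upsilon_w(\beta)\ge\sum_{u\in\mathcal U}c_u(\beta)p_u(w)$ coefficientwise, for every set $\mathcal U$ of patterns.

The same positivity holds for Lascoux polynomials. Put
$$\overline\pi_if=\partial_i\big(x_i(1+\beta x_{i+1})f\big).$$
For $\alpha\in\mathbb N^n$, define $\mathfrak L^{(\beta)}_\alpha=x^\alpha$ if $\alpha$ is weakly decreasing, and $\mathfrak L^{(\beta)}_\alpha=\overline\pi_i\mathfrak L^{(\beta)}_{s_i\alpha}$ if $\alpha_i<\alpha_{i+1}$. At $\beta=0$ these are the key polynomials. Let $\alpha|_I$ be the subsequence of $\alpha$ in the positions $I$.

**Theorem B.** For every $\alpha\in\mathbb N^n$ and every $K\subseteq[n]$,
$$\sum_{K\subseteq I\subseteq[n]}(-1)^{n-|I|}\,\mathfrak L^{(\beta)}_{\alpha|_I}(1,\dots,1)\in\mathbb N[\beta].$$

Both theorems follow from a statement about diagrams. A *diagram* is a subset $D$ of a grid $[n]\times[m]$. For $I\subseteq[n]$ and $J\subseteq[m]$, let $D[I,J]$ be $D\cap(I\times J)$, regarded as a diagram in the grid $I\times J$ with the induced orders. In Section 2 we attach a polynomial $\nu_D(\beta)$ to every diagram. It equals $\Upsilon_w(\beta)$ for the Rothe diagram of $w$, and $\mathfrak L^{(\beta)}_\alpha(1,\dots,1)$ for the skyline diagram of $\alpha$.

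**Theorem C.** For every diagram $D\subseteq[n]\times[m]$ there is a finite set $\mathcal Z$, whose elements $z$ carry a degree $d(z)\in\mathbb N$ and sets $R(z)\subseteq[n]$ and $C(z)\subseteq[m]$, such that for all $I$ and $J$,
$$\nu_{D[I,J]}(\beta)=\sum_{\substack{z\in\mathcal Z\\R(z)\subseteq I,\ C(z)\subseteq J}}\beta^{d(z)}.$$

### Method and credit

Setiabrata and St. Dizier [SS] combine two ingredients. The first is an orthodontia formula, extending [Ma, MSS], which builds a Grothendieck polynomial from its diagram. The second is the reversal $x_i\mapsto x_{n+1-i}^{-1}$ (see also [Yu]). It exchanges the K-theoretic operators $\overline\pi_i$ with their double Schubert operators $\partial_i\circ(x_i+y_j)$ when all the $y_j$ equal $\beta$. They use this to pass from equivariant cohomology to Lascoux polynomials.

We use it in the opposite direction, so that $\beta$ becomes a torus weight. The reversed Grothendieck polynomial is then the equivariant class of an explicit variety (Section 2). After splitting this class into pieces (Section 3), we compute each coefficient by counting the solutions of a system of equations (Section 4). The system is sparse enough that its solutions on coordinate subspaces are exactly the solutions for the subdiagrams. The main point is that it is still general enough to have the expected number of solutions.

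Nguyen-Dang and Wang [NW] also interpret the reversed operators geometrically, on Bott–Samelson varieties, to prove Lorentzian properties. Our choice of forms is in the spirit of Stanley's special systems of parameters for local $h$-vectors [St]. The sets $R(z)$ and $C(z)$ play the role of the non-removable pipes in [De, BGGL]. The set $\mathcal Z$ is geometric, and we do not give a pipe dream rule for $c_w(\beta)$.

### Equivariant classes

We work over $\mathbb C$. If a torus $T$ acts on a smooth variety $M$, each stable closed subvariety $X$ has a class $[X]\in A_T^*(M)$. A function $f$ has *weight* $\chi$ if $f(\tau p)=\chi(\tau)f(p)$. We write weights additively and use three standard facts [EG, AF].

**(E1)** The ring $A_T^*(\mathrm{pt})$ is the polynomial ring on the character lattice. For a representation $V$, pullback identifies $A_T^*(M\times V)$ with $A_T^*(M)$. The hyperplane where a coordinate of weight $\chi$ vanishes has class $\chi$.

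**(E2)** Let $\phi:M'\to M$ be an equivariant map of smooth varieties. If $\phi$ meets $X$ only at smooth points of $X$, and transversally, then $\phi^*[X]=[\phi^{-1}X]$.

**(E3)** If the affine coordinate on $\mathbb P^1$ has weight $\chi$, then $[0]-[\infty]=\chi$. Hence, for $\xi\in A_T^*(\mathbb P^1\times M)$,
$$\xi|_0=\xi|_\infty+\chi\int_{\mathbb P^1}\xi,$$
where the integral denotes pushforward to $M$.

## 2. A variety obeying the orthodontia recursion

Let $D\subseteq[n]\times[m]$ have columns $D_j=\{i:(i,j)\in D\}$. Let $\overline D$ be the set of empty cells of the grid, and put $N=|\overline D|$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb C^n$, and let $F_k$ be the span of the first $k$ basis vectors.

Consider the vector space $F_1\times\dots\times F_n\times(\mathbb C^n)^m$. Its points are pairs $(b,v)$, where $b$ is an upper triangular matrix with columns $b_k$ and $v$ is an $n\times m$ matrix with columns $v_j$. Define
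$$X_D^\circ=\big\{(b,v): b\text{ is invertible and }v_j\in\operatorname{span}(b_k:k\in D_j)\text{ for all }j\big\},$$
and let $X_D$ be its closure.

Every principal submatrix of an invertible triangular matrix is invertible. So, for invertible $b$, the span conditions are equivalent to the $N$ equations
$$v_{ij}=\Phi_{ij}:=b_{i,D_j}\,(b_{D_j,D_j})^{-1}\,v_{D_j,j},\qquad(i,j)\in\overline D.\tag{1}$$
Here $\Phi_{ij}=0$ if $D_j$ is empty. The functions $\Phi_{ij}$ involve only $b$ and the entries of $v$ in cells of $D$. Thus $X_D^\circ$ is a graph, and it is smooth and irreducible of codimension $N$.

Let $(\mathbb C^*)^{n+1}$ act so that $v_{ij}$ has weight $x_i$ and $b_{ik}$ has weight $x_i+\beta$. This action preserves $X_D$. Define
$$P_D(x;\beta)=[X_D],\qquad G_D(x;\beta)=(x_1\cdots x_n)^m\,P_D(x_1^{-1},\dots,x_n^{-1};\beta),$$
$$\nu_D(\beta)=P_D(1,\dots,1;\beta)=G_D(1,\dots,1;\beta).$$
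The polynomial $P_D$ is homogeneous of degree $N$. Hence the Laurent polynomial $G_D$ is homogeneous of degree $|D|$ if $\beta$ is given degree $-1$. Permuting the columns of $D$ changes neither $P_D$ nor $G_D$.

**Proposition 1.**

(a) $G_\emptyset=1$.

(b) If $D_j=[a]$ and $D'$ is obtained by emptying column $j$, then $G_D=x_1\cdots x_a\,G_{D'}$.

(c) If row $i$ of $D$ is empty and $D'$ is obtained by swapping rows $i$ and $i+1$, then $G_D=\overline\pi_iG_{D'}$.

*Proof.* (a) The variety $X_\emptyset$ is $\{v=0\}$, which has class $(x_1\cdots x_n)^m$.

(b) The condition on $v_j$ is $v_j\in F_a$ for $D$, and $v_j=0$ for $D'$. The other conditions agree and do not involve $v_j$. So $P_{D'}=x_1\cdots x_aP_D$.

(c) Let $U=\prod_{k\ne i,i+1}F_k\times(\mathbb C^n)^m$. The vector $b_i$ occurs in no span condition for $D$, and $b_{i+1}$ occurs in none for $D'$. Therefore
$$X_D\cong F_i\times Z\ \text{ with }Z\subseteq F_{i+1}\times U,\qquad X_{D'}\cong F_{i+1}\times Z'\ \text{ with }Z'\subseteq F_i\times U.$$
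Regard both $Z$ and $Z'$ as subvarieties of $F_{i+1}\times U$. Their classes there are
$$[Z]=P_D,\qquad[Z']=(x_{i+1}+\beta)P_{D'}.$$

Write $y$ for the vector in the factor $F_{i+1}$. It stands for $b_{i+1}$ in $Z$ and for $b_i$ in $Z'$. In this notation the span conditions for $D$ and $D'$ are identical. Let $Z^+$ be the set of points that satisfy them and have
$$y\in F_{i+1}\setminus F_{i-1},\qquad b_k\in F_k\setminus F_{k-1}\quad(k\ne i,i+1).$$
These $n-1$ vectors are linearly independent, so $Z^+$ is a vector bundle over an irreducible variety. Its open subset $\{y\notin F_i\}$ is therefore dense, and the closure of $Z^+$ is $Z$. By definition, the closure of $Z^+\cap\{y\in F_i\}$ is $Z'$.

Let $\widetilde Z\subseteq\mathbb P^1\times F_{i+1}\times U$ be the closure of the graph of the map $\zeta=y_{i+1}/y_i:Z^+\to\mathbb P^1$. The coordinate $\zeta$ has weight $x_{i+1}-x_i$. The projection $\widetilde Z\to Z$ is birational, so $\int_{\mathbb P^1}[\widetilde Z]=P_D$.

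The group $GL_2$, acting on coordinates $i,i+1$ of every vector, preserves $F_k$ for $k\ne i$. Hence it preserves $Z^+$. Let $g_\zeta$ be the elementary matrix sending $\varepsilon_i$ to $\varepsilon_i+\zeta\varepsilon_{i+1}$. The automorphism $(\zeta,p)\mapsto(\zeta,g_\zeta p)$ of $\mathbb C\times F_{i+1}\times U$ is equivariant and is the identity at $\zeta=0$. It carries $\mathbb C\times Z'$ onto $\widetilde Z\cap\{\zeta\ne\infty\}$. Thus $[\widetilde Z]|_0=[Z']$.

Exchanging coordinates $i$ and $i+1$ preserves $\widetilde Z$ and exchanges $0$ and $\infty$. Thus $[\widetilde Z]|_\infty=s_i[Z']$. Now (E3) gives
$$P_D=\frac{(x_{i+1}+\beta)P_{D'}-(x_i+\beta)\,s_iP_{D'}}{x_{i+1}-x_i}.$$
Up to reversing the order of the variables, this is the operator $\pi_{i,j}$ of [SS] at $y_j=\beta$. Inverting the variables and multiplying by $(x_1\cdots x_n)^m$ yields
$$G_D=\frac{x_i(1+\beta x_{i+1})G_{D'}-x_{i+1}(1+\beta x_i)\,s_iG_{D'}}{x_i-x_{i+1}}=\overline\pi_iG_{D'}.\qquad\square$$

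The Rothe diagram of $w\in S_n$ is
$$D(w)=\{(i,w(k)):i<k,\ w(i)>w(k)\}\subseteq[n]\times[n].$$
The skyline diagram of $\alpha\in\mathbb N^n$ is $D(\alpha)=\{(i,j):j\le\alpha_i\}\subseteq[n]\times[m]$, for any $m\ge\max_i\alpha_i$.

We use the following result, which is [SS, Theorem 1.1] at $\mathbf y=0$, or equivalently [MSS, Theorem 1.1].

**Orthodontia formula.** Start with $D(w)$ and repeat the following step while the diagram is nonempty.

- If some column equals $[a]$ with $a\ge1$, empty it and record multiplication by $x_1\cdots x_a$.
- Otherwise, take the least $i$ such that the leftmost nonempty column contains $i+1$ but not $i$. Swap rows $i$ and $i+1$, and record $\overline\pi_i$.

This process terminates. At $\beta=-1$, the composite of the recorded operators, with the first one outermost, sends $1$ to $\mathfrak G_w^{(-1)}$.

**Proposition 2.** We have $G_{D(w)}=\mathfrak G^{(\beta)}_w$ and $G_{D(\alpha)}=\mathfrak L^{(\beta)}_\alpha$.

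*Proof.* Call $D$ *northwest* if $(i,j'),(i',j)\in D$ with $i<i'$ and $j<j'$ imply $(i,j)\in D$. Rothe diagrams are northwest. The property is preserved by emptying a column, and by swapping an empty row with an adjacent row.

Suppose the leftmost nonempty column $j$ of a northwest diagram contains $i+1$ but not $i$. Then row $i$ is empty, since a box $(i,j')$ with $j'>j$ would force the box $(i,j)$. So every step of the process is covered by Proposition 1, and $G_{D(w)}=\mathfrak G_w^{(\beta)}$ at $\beta=-1$. Both sides are homogeneous of degree $|D(w)|$ when $\deg\beta=-1$, so they agree for all $\beta$.

For skyline diagrams, induct on $\sum_i i\alpha_i$. The case $\alpha=0$ is Proposition 1(a). If $\alpha_i=0<\alpha_{i+1}$ for some $i$, apply Proposition 1(c). Otherwise the first column is $[a]$ for some $a\ge1$. Then
$$\mathfrak L_\alpha^{(\beta)}=x_1\cdots x_a\,\mathfrak L^{(\beta)}_{\alpha-(1^a,0^{n-a})},$$
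because the recursion for $\mathfrak L^{(\beta)}_\alpha$ uses only the $\overline\pi_i$ with $i<a$, and these commute with $x_1\cdots x_a$. Apply Proposition 1(b) and permute the columns. $\square$

## 3. Splitting the class

From now on we restrict to the subtorus $\mathbb T=(\mathbb C^*)^2$ on which $x_1=\dots=x_n=h$. Put $q=h+\beta$.

For $A\subseteq[n]$, let
$$W_A=\prod_{k\in A}F_{k-1}\times(\mathbb C^n)^m.$$
Write its points as $(u,v)$, where $u=(u_k)_{k\in A}$ has entries $u_{ik}$ for $i<k$. Given also $\lambda\in(\mathbb C^*)^A$, define an invertible upper triangular matrix $b$ by
$$b_k=u_k+\lambda_k\varepsilon_k\quad(k\in A),\qquad b_k=\varepsilon_k\quad(k\notin A).\tag{2}$$
Let $Y^\circ_{D,A}$ be the set of $(\lambda,u,v)\in(\mathbb C^*)^A\times W_A$ with $(b,v)\in X_D^\circ$. Let $Y_{D,A}$ be its closure in $(\mathbb P^1)^A\times W_A$.

By (1), $Y^\circ_{D,A}$ is smooth, irreducible, and closed of codimension $N$ in $(\mathbb C^*)^A\times W_A$. In particular, a point of $Y_{D,A}$ lies in $Y^\circ_{D,A}$ exactly when $\lambda\in(\mathbb C^*)^A$.

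Give $\lambda$ and $u$ weight $q$, and give $v$ weight $h$. Rescaling vectors does not change spans, so $Y_{D,A}$ is $\mathbb T$-stable. Put
$$P_{D,A}(h,\beta)=q^{|A|}\int_{(\mathbb P^1)^A}[Y_{D,A}]\in\mathbb Z[h,\beta].$$
This polynomial is homogeneous of degree $N$, and may be zero.

**Lemma 3.** We have $\nu_D(\beta)=\sum_{A\subseteq[n]}P_{D,A}(1,\beta)$.

*Proof.* Let $\xi=[Y_{D,[n]}]\in A^*_{\mathbb T}((\mathbb P^1)^n)$. The part of $Y_{D,[n]}$ where all $\lambda_k$ are finite is $X_D$. Hence $\xi|_{\lambda=0}=P_D(h,\dots,h;\beta)$. Applying (E3) in each factor gives
$$P_D(h,\dots,h;\beta)=\sum_{A\subseteq[n]}q^{|A|}\int_{(\mathbb P^1)^A}\xi\big|_{\lambda_k=\infty\ (k\notin A)}.$$
It remains to show that the restricted class is $[Y_{D,A}]$.

Work on the open set $\Omega$ where $\lambda_k\ne0$ for all $k\notin A$, and put $\zeta_k=1/\lambda_k$ for these $k$. Then
$$\Omega=H\times(\mathbb P^1)^A\times W_A,$$
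where $H$ is the vector space with coordinates $(\zeta_k,u_k)_{k\notin A}$. Define an upper unitriangular matrix $g$, depending on the point of $H$, by
$$g\varepsilon_k=\varepsilon_k+\zeta_ku_k\quad(k\notin A),\qquad g\varepsilon_k=\varepsilon_k\quad(k\in A).$$
Let $\psi$ be the automorphism of $\Omega$ that applies $g^{-1}$ to each $v_j$ and to each $u_k$ with $k\in A$, and fixes the other coordinates. The entries of $g$ have weight zero, so $\psi$ is equivariant. It is the identity where all the $\zeta_k$ vanish.

When $\lambda\in(\mathbb C^*)^n$, we have
$$g^{-1}(u_k+\lambda_k\varepsilon_k)=\begin{cases}\lambda_k\varepsilon_k,&k\notin A,\\ g^{-1}u_k+\lambda_k\varepsilon_k,&k\in A.\end{cases}$$
The span conditions are unchanged when $g^{-1}$ is applied to all vectors. So $\psi$ carries $Y^\circ_{D,[n]}$ onto $H^\circ\times Y^\circ_{D,A}$, where $H^\circ\subseteq H$ is the set on which no $\zeta_k$ vanishes. Taking closures gives
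$$\psi(Y_{D,[n]}\cap\Omega)=H\times Y_{D,A}.$$
Restricting the classes to $\zeta=0$ proves the claim. $\square$

The purpose of this splitting is that rows outside $A$ can be deleted. Let $A\subseteq I\subseteq[n]$ and $J\subseteq[m]$, and put $D'=D[I,J]$, keeping the original labels of rows and columns. Let $W'_A$ be the analogue of $W_A$ for $D'$. Let
$$\rho:(\mathbb P^1)^A\times W_A\to(\mathbb P^1)^A\times W'_A$$
forget the vectors $v_j$ with $j\notin J$ and all entries in rows outside $I$.

**Lemma 4.**

(a) We have $\rho(Y^\circ_{D,A})\subseteq Y^\circ_{D',A}$ and $\rho(Y_{D,A})\subseteq Y_{D',A}$.

(b) Suppose that $(\lambda,u,v)$ satisfies
$$v_j=0\ \ (j\notin J),\qquad u_{ik}=0\ \ (i\notin I),\qquad v_{ij}=0\ \ (i\notin I,\ (i,j)\in\overline D).\tag{3}$$
If $\rho(\lambda,u,v)\in Y^\circ_{D',A}$, then $(\lambda,u,v)\in Y^\circ_{D,A}$.

*Proof.* (a) If $k\notin I$, then $k\notin A$, so $b_k=\varepsilon_k$ is killed by the projection $\mathbb C^n\to\mathbb C^I$. The other $b_k$ project to the vectors (2) for $D'$. So the span conditions for $D$ imply those for $D'$. The second inclusion follows by continuity.

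(b) By (3), $b_k\in\mathbb C^I$ for all $k\in I$. Let $j\in J$. By hypothesis, the component of $v_j$ in $\mathbb C^I$ is a combination of the $b_k$ with $k\in D_j\cap I$. By (3), the remaining component is a combination of the vectors $\varepsilon_i=b_i$ with $i\in D_j\setminus I$. For $j\notin J$ the span condition holds because $v_j=0$. $\square$

## 4. A sparse system of equations

Fix $D$, a set $A\subseteq[n]$, and an integer $d\ge0$. Introduce variables
$$t=\big(t_0,(t_e)_{e\in\overline D}\big)\ \text{ of weight }h,\qquad r=(r_0,\dots,r_d)\ \text{ of weight }\beta.$$
The torus $\mathbb T$ acts freely on $\widetilde B=(\mathbb C^{N+1}\setminus0)\times(\mathbb C^{d+1}\setminus0)$, with quotient $B=\mathbb P^N\times\mathbb P^d$. Let
$$Q=\big(\widetilde B\times(\mathbb P^1)^A\big)/\mathbb T.$$
This is a $(\mathbb P^1)^A$-bundle over $B$, of dimension $N+d+|A|$.

A *system* $\sigma$ is a choice of the following forms.

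- **(S1)** For each $e\in\overline D$, a form $v_e=a_et_e$ with $a_e\in\mathbb C$.
- **(S2)** For each $(i,j)\in D$, a linear form $v_{ij}$ in the variables $t_e$ with $e$ in column $j$.
- **(S3)** For each $k\in A$ and $i<k$, a bilinear form $u_{ik}$ in $t$ and $r$. If $i\notin A$, the only $t$-variables allowed are the $t_e$ with $e$ in row $i$. If $i\in A$, all $t$-variables are allowed.
- **(S4)** Arbitrary bilinear forms $f_k(t,r)$ for $k\in A$, and arbitrary linear forms $\ell_1(t),\dots,\ell_d(t)$.

A form in an empty set of variables is zero. Systems form a vector space $\Sigma$. The word *general* means lying in a suitable dense Zariski open subset.

A *solution* of $\sigma$ is a point $[t,r,\lambda]\in Q$ such that
$$\big(\lambda,u(t,r),v(t)\big)\in Y_{D,A},\qquad f_k(t,r)=0\ \ (k\in A),\qquad\ell_1(t)=\dots=\ell_d(t)=0.$$
The *support* of a point of $B$ or $Q$ is $E=\{e\in\overline D:t_e\ne0\}$. Write $\operatorname{row}(E)$ and $\operatorname{col}(E)$ for the sets of rows and columns that meet $E$.

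**Proposition 5.** For general $\sigma$, every solution has $\lambda\in(\mathbb C^*)^A$, and the number of solutions is the coefficient of $\beta^d$ in $P_{D,A}(1,\beta)$.

*Proof.* **Step 1: there are no boundary solutions.** Call a solution *bad* if some $\lambda_k$ is $0$ or $\infty$. Fix $E\subseteq\overline D$. The set $B_E\subseteq B$ of points with support $E$ has dimension $|E|+d$. Put
$$I=A\cup\operatorname{row}(E),\qquad J=\operatorname{col}(E),\qquad D'=D[I,J].$$
Let $N'$ be the number of empty cells of $D'$; these cells include $E$. Let $\Delta\subseteq W'_A$ be the projection of $Y_{D',A}\setminus Y^\circ_{D',A}$. If $\Delta$ is empty, Lemma 4(a) excludes bad solutions. Otherwise, since $Y_{D',A}$ is irreducible of codimension $N'$,
$$\dim\Delta<|A|+\dim W'_A-N'.\tag{4}$$

Fix a representative $(t,r)$ of a point of $B_E$. Evaluate at $(t,r)$ the forms indexed by the coordinates of $W'_A$, together with the forms in (S4). This gives a linear map
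$$\mathrm{ev}:\Sigma\to W'_A\times\mathbb C^A\times\mathbb C^d.$$
Distinct coordinates of $\mathrm{ev}$ depend on disjoint sets of coefficients. The $N'-|E|$ coordinates $v_e$ with $e\in\overline{D'}\setminus E$ vanish identically. Every other coordinate is a nonzero functional on $\Sigma$:

- for (S1), because $t_e\ne0$ when $e\in E$;
- for (S2), because each column in $J$ meets $E$;
- for (S3) with $i\notin A$, because each row in $I\setminus A$ meets $E$;
- for the remaining forms, because $t\ne0$ and $r\ne0$.

Hence
$$\operatorname{rank}(\mathrm{ev})=\dim W'_A-N'+|E|+|A|+d.\tag{5}$$

If $\sigma$ has a bad solution above our point, Lemma 4(a) gives $\mathrm{ev}(\sigma)\in\Delta\times0\times0$. By (4) and (5), the set of such $\sigma$ has dimension at most
$$\dim\Delta+\dim\Sigma-\operatorname{rank}(\mathrm{ev})<\dim\Sigma-|E|-d.$$
Now let the point vary in $B_E$. The constructible set of pairs consisting of a point of $B_E$ and a system with a bad solution above it has dimension less than $\dim\Sigma$. Its image in $\Sigma$ is therefore not dense. There are finitely many $E$, so a general system has no bad solution.

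**Step 2: the remaining solutions are simple.** Choose a standard affine chart of $B$ by setting one $t$-variable and one $r$-variable equal to $1$. Let $O$ be the product of this chart with $(\mathbb C^*)^A$. By (1), the solutions in $O$ are the common zeros of the $N+|A|+d=\dim O$ regular functions
$$\Psi_e=a_et_e-\Phi_e\ \ (e\in\overline D),\qquad f_k\ \ (k\in A),\qquad\ell_1,\dots,\ell_d.\tag{6}$$
Here $\Phi_e$ is computed from $\lambda$ and the forms (S2) and (S3). In particular, it involves none of the coefficients in (S1).

Fix $E$ such that the locus $O_E\subseteq O$ of points with support $E$ is nonempty. The $t_e$ with $e\in\overline D\setminus E$ are among the coordinates on $O$, and $O_E$ is open in their common zero set. Write $\sigma=(\sigma',a'')$, where $a''=(a_e)_{e\in\overline D\setminus E}$ and $\sigma'$ consists of all other coefficients.

Consider on $O_E$ the *reduced system* consisting of the $\Psi_e$ with $e\in E$, the $f_k$, and $\ell_1,\dots,\ell_d$. It has $\dim O_E$ equations and depends only on $\sigma'$. As a function of $\sigma'$ and the point jointly, it is a submersion. Indeed, each of its values can be changed independently, by varying $a_e$ (as $t_e\ne0$) or a coefficient in (S4). By generic smoothness, for general $\sigma'$ the reduced system has finitely many zeros in $O_E$, each with nonzero Jacobian determinant.

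Fix such a $\sigma'$ and one of these zeros. At this point, the Jacobian determinant of the full system (6) on $O$ is a polynomial in $a''$. Since
$$d\Psi_e=a_e\,dt_e-d\Phi_e,$$
the coefficient of $\prod_{e\in\overline D\setminus E}a_e$ in this polynomial is, up to sign, the Jacobian determinant of the reduced system on $O_E$. So the polynomial is nonzero.

Every solution in $O_E$ is one of these finitely many zeros. Thus, for general $\sigma'$ and then general $a''$, the Jacobian of (6) is invertible at every solution in $O_E$. The set of systems for which this fails is constructible, so it is not dense in $\Sigma$. There are finitely many charts and supports. Hence, for general $\sigma$, all solutions are simple zeros of (6).

**Step 3: counting.** Give $\mathbb C^A$ weight $q$ and $\mathbb C^d$ weight $h$. A system defines an equivariant map
$$\phi:\widetilde B\times(\mathbb P^1)^A\to(\mathbb P^1)^A\times W_A\times\mathbb C^A\times\mathbb C^d,\qquad(t,r,\lambda)\mapsto(\lambda,u,v,f,\ell).$$
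The subvariety $Y_{D,A}\times0\times0$ has class $q^{|A|}h^d[Y_{D,A}]$. By Steps 1 and 2, for general $\sigma$ the map $\phi$ meets it only at smooth points, and transversally. By (E2), the pullback of this class to
$$A^*_{\mathbb T}\big(\widetilde B\times(\mathbb P^1)^A\big)=A^*(Q)$$
is the class of the finite reduced set of solutions.

By (E1), the class being pulled back comes from $(\mathbb P^1)^A$. Pushing forward along $Q\to B$ therefore gives $h^dP_{D,A}(h,\beta)$, where $h$ and $\beta$ are now the hyperplane classes of $\mathbb P^N$ and $\mathbb P^d$. Its degree is the coefficient of $h^N\beta^d$. Since $P_{D,A}$ is homogeneous of degree $N$, this is the coefficient of $\beta^d$ in $P_{D,A}(1,\beta)$. $\square$

A single general system now computes these numbers for all subdiagrams whose row sets contain $A$.

**Proposition 6.** For general $\sigma$, the following holds for all $I$ with $A\subseteq I\subseteq[n]$ and all $J\subseteq[m]$. The number of solutions of $\sigma$ with support contained in $I\times J$ is the coefficient of $\beta^d$ in $P_{D[I,J],A}(1,\beta)$.

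*Proof.* Let $D'=D[I,J]$. Set $t_e=0$ for all $e\in\overline D\setminus(I\times J)$, and discard the forms indexed by coordinates that $\rho$ forgets. This turns $\sigma$ into a system $\sigma_{I,J}$ for $(D',A,d)$. By inspection of (S1)–(S4), the linear map $\sigma\mapsto\sigma_{I,J}$ is surjective. So, for general $\sigma$, Proposition 5 applies to $\sigma$ and to all the $\sigma_{I,J}$ simultaneously.

The locus $Q'\subseteq Q$ of points with support contained in $I\times J$ is the space $Q$ for $(D',A,d)$. At a point of $Q'$, the triple $(\lambda,u,v)$ produced by $\sigma$ satisfies (3):

- $v_j=0$ for $j\notin J$, by (S1) and (S2);
- $u_{ik}=0$ for $i\notin I$, by (S3), since such an $i$ is not in $A$;
- $v_{ij}=0$ for $i\notin I$ and $(i,j)\in\overline D$, by (S1).

The triple produced by $\sigma_{I,J}$ at this point is $\rho(\lambda,u,v)$, and the forms (S4) of the two systems agree on $Q'$. All solutions of either system have $\lambda\in(\mathbb C^*)^A$. By Lemma 4, the solutions of $\sigma$ in $Q'$ are therefore exactly the solutions of $\sigma_{I,J}$. Proposition 5 counts the latter. $\square$

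## 5. Proofs of the theorems

**Proof of Theorem C.** For each $A\subseteq[n]$ and each $d$ with $0\le d\le N$, choose a general system. Let $\mathcal Z$ be the disjoint union of their solution sets. For a solution $z$ belonging to $(A,d)$ and having support $E$, put
$$d(z)=d,\qquad R(z)=A\cup\operatorname{row}(E),\qquad C(z)=\operatorname{col}(E).$$
The conditions $R(z)\subseteq I$ and $C(z)\subseteq J$ say exactly that $A\subseteq I$ and $E\subseteq I\times J$. Every $P_{D[I,J],A}$ has degree at most $N$. So Proposition 6, followed by Lemma 3 for $D[I,J]$, gives
$$\sum_{R(z)\subseteq I,\ C(z)\subseteq J}\beta^{d(z)}=\sum_{A\subseteq I}P_{D[I,J],A}(1,\beta)=\nu_{D[I,J]}(\beta).\qquad\square$$

**Proof of Theorem A.** Apply Theorem C to $D(w)$, and put $M(z)=R(z)\cup w^{-1}(C(z))$. After relabelling rows and columns in order, $D(w)[I,w(I)]$ is the Rothe diagram of $w|_I$. By Proposition 2,
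$$\Upsilon_{w|_I}(\beta)=\sum_{z:\,M(z)\subseteq I}\beta^{d(z)}.$$
For $L\subseteq[n]$, the sum $\sum_{L\subseteq I\subseteq[n]}(-1)^{n-|I|}$ is $1$ if $L=[n]$ and $0$ otherwise. Taking $L=K\cup M(z)$ gives
$$\sum_{K\subseteq I\subseteq[n]}(-1)^{n-|I|}\,\Upsilon_{w|_I}(\beta)=\sum_{z:\,K\cup M(z)=[n]}\beta^{d(z)}\in\mathbb N[\beta].\qquad\square$$

**Proof of Theorem B.** The diagram $D(\alpha)[I,[m]]$ is the skyline diagram of $\alpha|_I$. Repeat the preceding proof with $M(z)=R(z)$. $\square$

**Example.** Let $D=\{(n,1)\}\subseteq[n]\times[1]$ with $n\ge2$, and write $t_1,\dots,t_{n-1}$ for the variables of the empty cells. The set $A=\emptyset$ contributes one solution, with $d=0$ and empty support. If $A$ contains some $k<n$, then $\lambda_k$ occurs in no equation, so finiteness forces the solution set to be empty.

For $A=\{n\}$ we have $u_{in}=t_i\mu_i(r)$ for linear forms $\mu_i$. The equations (1) become
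$$t_i\big(a_i\lambda_n-\mu_i(r)\,v_{n1}(t)\big)=0\qquad(i<n).$$
There is no solution with empty support. A support of size $k\ge1$ imposes $k-1$ linear conditions on $r\in\mathbb P^d$. There are also $d$ linear conditions on $t\in\mathbb P^k$ and one bilinear equation. So this support carries one solution if $d\in\{k-1,k\}$, and none otherwise. The total is
$$\nu_D(\beta)=1+\sum_{k=1}^{n-1}\binom{n-1}{k}\beta^{k-1}(1+\beta)=\frac{(1+\beta)^n-1}{\beta}.$$
This is the known value of $\Upsilon_w(\beta)$ for the transposition $w=(n,n+1)$. The solutions of full support give $c_{132}(\beta)=1+\beta$ when $n=2$, and $c_{1243}(\beta)=\beta+\beta^2$ when $n=3$.

## References

[AF] D. Anderson and W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press, 2024.

[BGGL] H. Bai, F. Gu, P. L. Guo and J. Liu, *Principal specializations of Grothendieck polynomials*, arXiv:2605.10276.

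[De] H. Dennin, *Pattern bounds for principal specializations of β-Grothendieck polynomials*, Algebr. Comb. 8 (2025), 745–763.

[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[Ga] Y. Gao, *Principal specializations of Schubert polynomials and pattern containment*, European J. Combin. 94 (2021), 103291.

[GL] P. L. Guo and Z. Lin, *Schubert polynomials and patterns in permutations*, arXiv:2412.02932.

[Ma] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998), 603–636.

[MSS] K. Mészáros, L. Setiabrata and A. St. Dizier, *An orthodontia formula for Grothendieck polynomials*, Trans. Amer. Math. Soc. 375 (2022), 1281–1303.

[MT] K. Mészáros and A. Tanjaya, *Inclusion-exclusion on Schubert polynomials*, Algebr. Comb. 5 (2022), 209–226.

[NW] K.-H. Nguyen-Dang and Z. Wang, *Chern flow and Chern moment algebras*, arXiv:2609.02850.

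[SS] L. Setiabrata and A. St. Dizier, *Double orthodontia formulas and Lascoux positivity*, arXiv:2410.08038.

[St] R. P. Stanley, *Subdivisions and local h-vectors*, J. Amer. Math. Soc. 5 (1992), 805–851.

[We] A. Weigandt, *Schubert polynomials, 132-patterns, and Stanley's conjecture*, Algebr. Comb. 1 (2018), 415–423.

[Yu] T. Yu, *Connection between Schubert polynomials and top Lascoux polynomials*, arXiv preprint, 2023.
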